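\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ph}{{\varphi}}
\newcommand{\eps}{{\varepsilon}}

\begin{document}

\title[Improved Hardy inequality for random walks]{An improved Hardy inequality for every symmetric random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every symmetric random walk on $\Z$, with arbitrary summable jump rates $b_k$, satisfies the inequality
\[
\sum_{k=1}^\infty b_k\sum_{n\in\Z}\big(\ph(n)-\ph(n-k)\big)^2\ \ge\ \kappa\sum_{n=1}^\infty\Big(\frac14+\frac{5}{64n^2}+\dots\Big)\frac{\ph(n)^2}{V(n)^2}
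\]
on the half-line, where $V$ is the renewal function of the ladder heights and $\kappa$ is the Wiener--Hopf constant. The constant $1/4$ is sharp if and only if the steps are in the domain of partial attraction of the normal law. We also find a single formula which gives an optimal $\ell^p$ Hardy weight for every non-negative convolution kernel of subexponential growth on the half-line, and hence for all powers of all such walks. The inequality with constant $1/4$ extends to symmetric L\'evy processes.
\end{abstract}

\maketitle

The inequality which Hardy and Landau found around 1920 (see \cite{KMP}) says that the Ces\`aro means of a sequence $f\ge0$ on $\N=\{1,2,\dots\}$ satisfy
\begin{equation}\label{H}
\sum_{n=1}^\infty\Big(\frac{f(1)+\dots+f(n)}{n}\Big)^p\le (p')^p\sum_{n=1}^\infty f(n)^p,
\end{equation}
where $1<p<\infty$ and $p'=p/(p-1)$. Write $C_c(\N)$ for the real functions of finite support on $\N$, and extend all functions on $\N$ by zero to $\Z$. For $p=2$, Keller, Pinchover and Pogorzelski \cite{KPP} sharpened \eqref{H} to
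\begin{equation}\label{KPP}
\sum_{n=1}^\infty\big(\ph(n)-\ph(n-1)\big)^2\ge\sum_{n=1}^\infty\omega(n)\frac{\ph(n)^2}{n^2},\qquad \ph\in C_c(\N),
\end{equation}
with the decreasing sequence
\[
\omega(n):=n^2\Big(2-\sqrt{1-\tfrac1n}-\sqrt{1+\tfrac1n}\Big)=\frac14+\frac5{64n^2}+\frac{21}{512n^4}+\dots .
\]
Their weight is optimal in the sense of \cite{DFP,KPP2}. Explicit optimal weights on the half-line are now known for all $p$ \cite{FKP,F}, for differences of higher order \cite{SW1}, and for fractional powers of the discrete Laplacian \cite{SW2}. The sharp constant for the fractional Laplacian on a Euclidean half-space is due to Bogdan and Dyda \cite{BD}. Each of these results concerns a power of the usual difference or differential operator. For more general jump kernels, Hardy inequalities with unspecified constants are proved under scaling conditions in \cite{BDK,GL}. Optimal weights on general graphs are constructed from Green's function in \cite{HKP}.

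In this note we show that \eqref{KPP}, including its constant and its lower order terms, has nothing to do with the nearest neighbor structure. It holds for every symmetric random walk, once the distance $n$ to the boundary is replaced by the harmonic function of the walk.

Let $b_k\ge0$, $k\in\N$, with $0<\sum_k b_k<\infty$. We make no assumption on moments, monotonicity or regularity. Set
\[
h_b(\ph):=\sum_{k=1}^\infty b_k\sum_{n\in\Z}\big(\ph(n)-\ph(n-k)\big)^2,\qquad \psi(\theta):=\sum_{k=1}^\infty b_k|1-e^{ik\theta}|^2 .
\]
Consider the random walk which starts at $0$ and makes steps $\pm k$ with probabilities proportional to $b_k$. Its first strictly positive value $H$, the \emph{ladder height}, exists almost surely. Put $q_k:=\PP(H=k)$ and $Q(z):=\sum_{k\ge1}q_kz^k$. The Wiener--Hopf factorization \cite[XVIII.3]{Fe} states that
\begin{equation}\label{WH}
\psi(\theta)=\kappa\,|1-Q(e^{i\theta})|^2
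\end{equation}
with a constant $\kappa>0$, which is the geometric mean of $\psi$. The \emph{renewal sequence} $v$ and the \emph{renewal function} $V$ are given by
\begin{equation}\label{ren}
\sum_{k=0}^\infty v_kz^k=\frac1{1-Q(z)},\qquad V(n):=v_0+\dots+v_{n-1}.
\end{equation}
The function $V$ is harmonic for the walk killed outside $\N$. If $b=(1,0,0,\dots)$, then $\kappa=1$ and $V(n)=n$.

\begin{theorem}\label{thm:MAIN}
For every $b$ and all $\ph\in C_c(\N)$,
\begin{equation}\label{main}
h_b(\ph)\ \ge\ \kappa\sum_{n=1}^\infty\omega(n)\frac{\ph(n)^2}{V(n)^2}\ \ge\ \frac{\kappa}{4}\sum_{n=1}^\infty\frac{\ph(n)^2}{V(n)^2}.
\end{equation}
For a given $b$, the constant $1/4$ in the inequality between the outer terms is best possible if and only if
\begin{equation}\label{G}
\liminf_{n\to\infty}\frac{n^2\sum_{k>n}b_k}{\sum_{k\le n}k^2b_k}=0 .
\end{equation}
\end{theorem}

\begin{rem}
By a theorem of L\'evy (see \cite[\S37]{GK}), condition \eqref{G} means that the suitably rescaled walk converges to a normal law along a subsequence. Thus the sharpness of Hardy's constant characterizes the Gaussian among all scaling limits. The lemmas below give
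\[
\frac14\sum_{k=1}^\infty b_k\min\Big\{1,\frac{k^2}{n^2}\Big\}\le\frac{\kappa}{V(n)^2}\le3\sum_{k=1}^\infty b_k\min\Big\{1,\frac{k^2}{n^2}\Big\}.
\]
A weight of this order of magnitude can be obtained by applying \eqref{H} on residue classes modulo $k$. The point of \eqref{main} is that no constant is lost. Behind it is a comparison principle (Proposition~\ref{pro:COMP}): after rearrangement, the means formed with any renewal sequence are dominated by the Ces\`aro means. This also extends \eqref{H} for all $p$ (Proposition~\ref{pro:NORM}).
\end{rem}

Our second result produces weights which cannot be improved at all. We call a sequence $c_0,c_1,\dots\ge0$ a \emph{kernel} if $c_0>0$, if $c_k>0$ for some $k\ge1$, and if $c(t):=\sum_kc_kt^k$ is finite for $0\le t<1$. The operator
\[
K_cf(n):=\sum_{j=1}^nc_{n-j}f(j)
\]
is a bijection on the functions on $\N$, and we denote its inverse by $D_c$. For $c\equiv1$ we have $D_c\ph(n)=\ph(n)-\ph(n-1)$. A function $w\ge0$ is a \emph{$p$-Hardy weight} for $D_c$ if
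\begin{equation}\label{pH}
\sum_{n=1}^\infty|D_c\ph(n)|^p\ge\sum_{n=1}^\infty w(n)|\ph(n)|^p\qquad\text{whenever } D_c\ph\in\ell^p(\N).
\end{equation}
As in \cite{KPP2,SW1}, such a weight is called \emph{optimal} if
\begin{itemize}
\item[(a)] no $\widetilde w\gneqq w$ is a $p$-Hardy weight;
\item[(b)] equality holds in \eqref{pH} only for $\ph=0$;
\item[(c)] for all $\lambda>1$ and $N\in\N$, inequality \eqref{pH} with $\lambda w$ in place of $w$ fails for some $\ph$ which vanishes on $\{1,\dots,N\}$.
\end{itemize}
A positive sequence $a\notin\ell^p(\N)$ is \emph{admissible} if $a(n)=O(n^{-1/p})$ and
\[
a(n)^{p-1}=\int t^{n-1}\,d\mu(t),\qquad n\in\N,
\]
for a finite positive measure $\mu$ on $[0,1)$. An example is $a(n)=n^{-1/p}$, for which $d\mu=|\log t|^{-1/p}dt/\Gamma(1/p')$.

\begin{theorem}\label{thm:OPT}
Let $1<p<\infty$ and let $a$ be admissible. Then, for every kernel $c$,
\[
w(n)=\frac{1}{\big(K_ca(n)\big)^{p-1}}\int\frac{t^{n-1}}{c(t)}\,d\mu(t)
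\]
is a strictly positive optimal $p$-Hardy weight for $D_c$.
\end{theorem}

In particular, we obtain optimal Hardy, Rellich and Birman inequalities for all symmetric walks. We write $\widehat\ph(\theta)=\sum_n\ph(n)e^{in\theta}$, and $[z^k]F$ for the $k$-th Taylor coefficient of $F$.

\begin{cor}\label{cor:WALK}
For every $b$, every $\alpha>0$ and all $\ph\in C_c(\N)$,
\begin{equation}\label{alpha}
\frac1{2\pi}\int_{-\pi}^{\pi}\psi(\theta)^\alpha|\widehat\ph(\theta)|^2d\theta\ge\sum_{n=1}^\infty w_\alpha(n)\ph(n)^2,
\end{equation}
where
\[
w_\alpha(n)=\frac{\kappa^\alpha}{\pi}\cdot\frac{\int_0^1t^{n-3/2}(1-t)^{-1/2}(1-Q(t))^{\alpha}\,dt}{[z^{n-1}]\,(1-z)^{-1/2}(1-Q(z))^{-\alpha}} .
\]
This weight is optimal, and {\rm(a)} and {\rm(c)} hold with test functions in $C_c(\N)$. If $\alpha\ge1$ and $V$ is regularly varying with index $\beta>1/2$, then
\begin{equation}\label{asy}
w_\alpha(n)\sim\frac{\Gamma(\alpha\beta+\frac12)^2}{\pi}\Big(\frac{\kappa}{\Gamma(1+\beta)^2\,V(n)^2}\Big)^{\alpha},\qquad n\to\infty .
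\end{equation}
\end{cor}

\begin{rem}
The function $V$ is regularly varying with index $\beta$ whenever the steps are in the domain of attraction of a stable law of index $2\beta$ \cite{Ro}. If $\sigma^2=\sum_kk^2b_k$ is finite, then \eqref{asy} reads $w_1(n)\sim\sigma^2/(4n^2)$, $w_2(n)\sim9\sigma^4/(16n^4)$, and so on.

The weights of \cite{KPP,FKP,SW1,SW2} belong to the kernels $c(t)=(1-t)^{-\alpha}$. Those of \cite{KPP,FKP} arise from $\alpha=1$ and $a(n)=n^{1/p'}-(n-1)^{1/p'}$, and the main weights of \cite{SW1,SW2} from $a(n)=\Gamma(n-1/p)/\Gamma(n)$. Both sequences come from logarithmically completely monotone functions and are therefore admissible. \v Stampach and Waclawek \cite{SW1} already use complete monotonicity, and they point out that its connection with optimal weights is not fully understood. Theorem~\ref{thm:OPT} gives an explanation: the sequences $t^{n-1}$ are positive eigenfunctions of the transposes of all the $K_c$ at once. For $\alpha\le1$ the form in \eqref{alpha} is the energy of a graph, so that \cite{HKP} offers another route to an optimal weight. For $\alpha>1$ it is in general not of this type.
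\end{rem}

Finally, we turn to the continuum. Let $X$ be a symmetric L\'evy process on $\R^d$ with $\EE e^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$, and assume that $\Psi_1(s):=\Psi(s,0,\dots,0)$ is unbounded. Let $\mathcal E(u):=(2\pi)^{-d}\int\Psi|\widehat u|^2d\xi$. The Wiener--Hopf factorization (see \cite[Ch.~VI]{Be} and \cite{KMR}) now says that
\[
\Phi(\lambda):=\exp\Big(\frac1\pi\int_0^\infty\frac{\log\Psi_1(\lambda s)}{1+s^2}\,ds\Big)
\]
is the Laplace exponent of a subordinator, and that its extension to $\operatorname{Re}\lambda\ge0$ satisfies $|\Phi(is)|^2=\Psi_1(s)$. Let $U$ be the measure on $[0,\infty)$ with Laplace transform $1/\Phi$, and let $\mathcal V(x):=U([0,x))$.

\begin{theorem}\label{thm:LEVY}
For all $u\in C_c^\infty(\{x_1>0\})$,
\[
\mathcal E(u)\ge\frac14\int_{\{x_1>0\}}\frac{u(x)^2}{\mathcal V(x_1)^2}\,dx .
\]
If $d=3$ and $X$ is isotropic, then for all $u\in C_c^\infty(\R^3)$,
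\[
\mathcal E(u)\ge\frac14\int_{\R^3}\frac{u(x)^2}{\mathcal V(|x|)^2}\,dx .
\]
\end{theorem}

\begin{rem}
For $\Psi(\xi)=|\xi|^2$ we have $\mathcal V(x)=x$, and these are the two classical Hardy inequalities with their sharp constant. We do not know whether the half-space can be replaced by an arbitrary convex domain without losing the constant.
\end{rem}

We start with the tools for Theorem~\ref{thm:MAIN}. Until Lemma~\ref{lemma:TAILS}, $H$ may be any random variable with values in $\N$, with $v$ and $V$ defined by \eqref{ren}. Since $v_k$ is the probability that a renewal process visits $k$, we have $0\le v_k\le1$ and $V(n)\to\infty$. We set
\[
D\ph(n):=D_v\ph(n)=\ph(n)-\sum_{k\ge1}q_k\ph(n-k),\qquad Mf:=\frac{K_vf}{V},
\]
and call $Mf$ the \emph{renewal means} of $f$. Note that $DV=1$ on $\N$. Moreover, let
\[
T_k:=\PP(H\ge k),\qquad m(n):=\EE\min\{H,n\}=\sum_{k=1}^nT_k,\qquad \eps(n):=\frac{nT_{n+1}}{m(n)}\in[0,1].
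\]
The following bounds are classical, cf.~\cite{Er}.

\begin{lemma}[Renewal bounds]\label{lemma:REN}
For all $n,N\in\N$,
\[
\frac n{m(n)}\le V(n)\le\frac{n+N}{m(N)} .
\]
\end{lemma}
\begin{proof}
We have $\sum_{n\ge1}m(n)z^{n-1}=(1-Q(z))/(1-z)^2$. Multiplication by $\sum_kv_kz^k$ gives $\sum_{k<n}v_k\,m(n-k)=n$. As $m$ is increasing, the lower bound follows. The same identity at $n+N$ gives the upper bound.
\end{proof}

The next lemma is a version of Hopf's maximal ergodic lemma \cite{Ho} in which we keep the remainder.

\begin{lemma}[Level sets]\label{lemma:HOPF}
Let $0\le f\in C_c(\N)$, $g=Mf$ and $\lambda>0$. Then $A_\lambda:=\{g>\lambda\}$ is finite, and
\[
\sum_{n\in A_\lambda}\big(f(n)-\lambda\big)\ge\sum_{n\in A_\lambda}\big(g(n)-\lambda\big)V(n)\,\PP(n+H\notin A_\lambda)\ge0 .
\]
\end{lemma}
\begin{proof}
The set is finite because $g\le\|f\|_1/V$. The function $F:=(g-\lambda)V=K_vf-\lambda V$ satisfies $DF=f-\lambda$, and $F\le0$ outside $A_\lambda$. Hence,
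\[
f(n)-\lambda\ge F(n)-\sum_{j\in A_\lambda,\ j<n}q_{n-j}F(j).
\]
Summing over $n\in A_\lambda$, we obtain $\sum_{j\in A_\lambda}F(j)\big(1-\PP(j+H\in A_\lambda)\big)$ on the right-hand side.
\end{proof}

We write $f^*$ for the decreasing rearrangement of a non-negative null sequence $f$.

\begin{pro}[Comparison principle]\label{pro:COMP}
For $0\le f\in C_c(\N)$ and $n\in\N$,
\[
(Mf)^*(n)\le\frac{f^*(1)+\dots+f^*(n)}{n}.
\]
\end{pro}
\begin{proof}
If $0<\lambda<(Mf)^*(n)$, then $|A_\lambda|\ge n$. By Lemma~\ref{lemma:HOPF}, $\lambda$ is at most the average of $f$ over $A_\lambda$. This average is at most the average of the $n$ largest values of $f$.
\end{proof}

To decide when the constant is sharp we need a lower bound for the remainder in Lemma~\ref{lemma:HOPF}. The level sets may be arbitrary, and the law of $H$ may be very lacunary. We deal with both difficulties by comparing $V(n)q_k$ with the hazard rate $q_k/T_k$.

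\begin{lemma}[Escape from finite sets]\label{lemma:ESC}
Suppose that $\eps_0:=\inf_n\eps(n)>0$, and let $0<\delta<\eps_0$. Then, for all finite $A,B\subset\N$,
\[
\sum_{n\in B}V(n)\,\PP(n+H\notin A)\ge\delta\Big(\eps_0\log\frac{\eps_0}{\delta}\cdot|B|-\frac2{\eps_0}|A|\Big).
\]
\end{lemma}
\begin{proof}
By assumption, $T_{k+1}\ge\eps_0m(k)/k$ for all $k$. We combine this with each of the bounds $m(k)\ge kT_k$, $m(k)\ge\frac k2T_{\lceil k/2\rceil}$ and $m(k)\ge k/V(k)$ to get
\begin{equation}\label{three}
T_{k+1}\ge\eps_0T_k,\qquad T_k\ge\frac{\eps_0}2T_{\lceil k/2\rceil},\qquad V(k)T_k\ge\eps_0 .
\end{equation}
By the third inequality, $I_n:=\{k\ge n: V(n)T_k\ge\delta\}$ is a non-empty finite interval $\{n,\dots,l\}$. By the first and the third,
\[
\sum_{k\in I_n}\frac{q_k}{T_k}\ge\eps_0\sum_{k=n}^l\Big(\frac{T_k}{T_{k+1}}-1\Big)\ge\eps_0\log\frac{T_n}{T_{l+1}}\ge\eps_0\log\frac{\eps_0}\delta .
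\]
If $k\in I_n$ and $n+k=y$, then $y/2\le k<y$. So the second inequality in \eqref{three} gives, for each fixed $y$,
\[
\sum_{\substack{n+k=y\\ k\in I_n}}\frac{q_k}{T_k}\le\frac{T_{\lceil y/2\rceil}}{T_y}\le\frac2{\eps_0}.
\]
Since $V(n)q_k\ge\delta q_k/T_k$ for $k\in I_n$, we have
\[
\sum_{n\in B}V(n)\,\PP(n+H\notin A)\ge\delta\sum_{n\in B}\sum_{k\in I_n}\frac{q_k}{T_k}\big(1-1_A(n+k)\big),
\]
and the two preceding estimates finish the proof.
\end{proof}

\begin{pro}\label{pro:NORM}
For $1<p<\infty$, the norm of $M$ on $\ell^p(\N)$ is at most $p'$. If $\liminf_n\eps(n)>0$, then it is strictly less than $p'$. If $\liminf_n\eps(n)=0$, then it equals $p'$, and
\[
\sup_{0\ne\ph\in C_c(\N)}\frac{\|\ph/V\|_p}{\|D\ph\|_p}=p' .
\]
\end{pro}
\begin{proof}
For the upper bounds it suffices, by monotone convergence, to take $0\le f\in C_c(\N)$. Proposition~\ref{pro:COMP} and \eqref{H} show that $g=Mf$ satisfies $\|g\|_p\le p'\|f\|_p$.

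Suppose that $\liminf_n\eps(n)>0$. Then no $T_k$ vanishes, and so $\eps_0>0$. Choose $\delta$ so small that $\eps_0\log(\eps_0/\delta)\ge2^p(1+2/\eps_0)$. As $g-\lambda\ge\lambda$ on $A_{2\lambda}$, Lemmas~\ref{lemma:HOPF} and~\ref{lemma:ESC} yield
\[
\sum_{n\in A_\lambda}f(n)\ge\lambda|A_\lambda|+\delta\lambda\Big(2^p\Big(1+\frac2{\eps_0}\Big)|A_{2\lambda}|-\frac2{\eps_0}|A_\lambda|\Big).
\]
We multiply by $p\lambda^{p-2}$ and integrate over $\lambda>0$. The result is
\[
p'\sum_nf(n)g(n)^{p-1}\ge(1+\delta)\|g\|_p^p ,
\]
and H\"older's inequality gives $\|g\|_p\le p'(1+\delta)^{-1}\|f\|_p$.

Now let $N\to\infty$ along a sequence with $\eps(N)\to0$. Take $0\ne\chi\in C_c^1(0,\infty)$ and $\ph(n)=\chi(n/N)$. Splitting $D\ph=\sum_kq_k(\ph-\ph(\cdot-k))$ at $k=N$, we find
\begin{align*}
\|D\ph\|_p&\le m(N)\|\ph-\ph(\cdot-1)\|_p+2T_{N+1}\|\ph\|_p\\
&=m(N)N^{-1/p'}\big(\|\chi'\|_{L^p}+o(1)\big).
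\end{align*}
By Lemma~\ref{lemma:REN},
\[
\|\ph/V\|_p\ge m(N)N^{-1/p'}\big(\|\chi/(x+1)\|_{L^p}+o(1)\big).
\]
So the supremum is at least $\|\chi/(x+1)\|_{L^p}/\|\chi'\|_{L^p}$. By dilating $\chi$, we may replace $x+1$ by $x$. Since $p'$ is sharp in Hardy's integral inequality, the supremum is at least $p'$. It is at most the norm of $M$, because $\ph/V=MD\ph$.
\end{proof}

From now on $H$ is again the ladder height of the walk. We translate the condition on $\eps$ into a condition on $b$. The identity in the proof is a discrete form of Vigon's \emph{\'equation amicale} \cite{Vi}.

\begin{lemma}[Steps and ladder heights]\label{lemma:TAILS}
Let $S(n):=\sum_kb_k\min\{k,n\}^2$. Then
\begin{equation}\label{Sm}
\max\big\{\tfrac13,(1-\eps(n))^2\big\}\,\kappa\,m(n)^2\le S(n)\le\kappa\,m(n)^2 ,
\end{equation}
and \eqref{G} holds if and only if $\liminf_n\eps(n)=0$.
\end{lemma}
\begin{proof}
Let $H'$ be an independent copy of $H$. Comparing Fourier coefficients in \eqref{WH} gives $b_k=\kappa\big(q_k-\PP(H-H'=k)\big)$ for $k\ge1$. Therefore $S(n)=\frac\kappa2\EE Y$, where
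\[
Y:=(H\wedge n)^2+(H'\wedge n)^2-(|H-H'|\wedge n)^2 .
\]
We always have $0\le Y\le2(H\wedge n)(H'\wedge n)$, which proves the upper bound. Furthermore, $Y=2HH'$ if $H,H'\le n$, and $Y\ge n^2$ if $H,H'>n$. Thus
\[
S(n)\ge\kappa\, m(n)^2\big((1-\eps(n))^2+\tfrac12\eps(n)^2\big),
\]
which proves the lower bound.

Let $s(n):=n^2\sum_{k>n}b_k/S(n)$. Then \eqref{G} says that $\liminf_ns(n)=0$. From $S(2n)-S(n)\ge3n^2\sum_{k>2n}b_k$ and $m(2n)\le(1+\eps(n))m(n)$ we get, if $\eps(n)<1$,
\[
\frac34s(2n)\le\frac{S(2n)}{S(n)}-1\le\Big(\frac{1+\eps(n)}{1-\eps(n)}\Big)^2-1 .
\]
So $\liminf_n\eps(n)=0$ implies \eqref{G}. Otherwise $\eps_0>0$, and $m(2n)-m(n)\ge nT_{2n+1}\ge\frac{\eps_0}2m(n)$. Hence, for all $J,n\in\N$,
\[
\Big(1+\frac{\eps_0}2\Big)^{2J}\le\frac{m(2^Jn)^2}{m(n)^2}\le3\,\frac{S(2^Jn)}{S(n)}\le3\big(1+4^Js(n)\big).
\]
Fixing $J$ so that the left-hand side exceeds $3$, we see that $\inf_ns(n)>0$.
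\end{proof}

These statements combine to give the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}]
Inequality \eqref{KPP} extends to eventually constant functions, since a long linear cut-off costs arbitrarily little energy. Let $0\le f\in C_c(\N)$. As $\omega$ is decreasing, Proposition~\ref{pro:COMP} and \eqref{KPP} give
\[
\sum_n\omega(n)Mf(n)^2\le\sum_n\omega(n)(Mf)^*(n)^2\le\sum_n\frac{\omega(n)}{n^2}\Big(\sum_{j\le n}f^*(j)\Big)^2\le\|f\|_2^2 .
\]
By monotone convergence and $|Mf|\le M|f|$, the outer inequality holds for all $f\in\ell^2(\N)$. For $\ph\in C_c(\N)$ we take $f=D\ph$. Then $Mf=\ph/V$, while \eqref{WH} and Parseval's identity give $h_b(\ph)=\kappa\|D\ph\|_2^2$. This proves \eqref{main}. The statement on the constant is Proposition~\ref{pro:NORM} for $p=2$, together with Lemma~\ref{lemma:TAILS}.
\end{proof}

We come to Theorem~\ref{thm:OPT}, with $c$, $a$, $\mu$ and $w$ as in its statement. The inequality itself is an instance of Schur's test. The key to optimality is an upper bound for the remainder \emph{in which the kernel $c$ does not appear}. For $x,y\ge0$ let
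\[
R(x,y):=x^p-y^p-py^{p-1}(x-y).
\]
By strict convexity $R\ge0$, with equality only for $x=y$.

\begin{lemma}[Ground state estimate]\label{lemma:GS}
Let $\chi\ge0$ be such that $f:=a\chi\in\ell^p(\N)$, and let $\eta\ge0$ be bounded and measurable on $[0,1)$. Then
\[
0\le\|f\|_p^p-\sum_nw(n)K_cf(n)^p\le\sum_ja(j)\int t^{j-1}R\big(\chi(j),\eta(t)\big)\,d\mu(t).
\]
The middle term vanishes only for $f=0$.
\end{lemma}
\begin{proof}
Let $u:=K_ca$ and $r(n):=\int t^{n-1}c(t)^{-1}d\mu(t)$. Then $0<r(n)<\infty$ and $w=ru^{1-p}$. We use the identity
\begin{equation}\label{eig}
\sum_{n\ge j}c_{n-j}\frac{t^{n-1}}{c(t)}=t^{j-1},
\end{equation}
which upon integration becomes $\sum_{n\ge j}c_{n-j}r(n)=a(j)^{p-1}$. Set
\[
\bar\chi(n):=\frac{K_cf(n)}{u(n)},\qquad e(n):=\sum_{j\le n}c_{n-j}a(j)\chi(j)^p-u(n)\bar\chi(n)^p .
\]
For every $y\ge0$ we have
\begin{equation}\label{breg}
\sum_{j\le n}c_{n-j}a(j)R(\chi(j),y)=e(n)+u(n)R(\bar\chi(n),y).
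\end{equation}
The choice $y=\bar\chi(n)$ shows that $e(n)\ge0$, and the integrated form of \eqref{eig} gives
\[
\sum_nr(n)e(n)=\|f\|_p^p-\sum_nw(n)K_cf(n)^p .
\]
This proves the first inequality. The choice $y=\eta(t)$ in \eqref{breg} yields
\[
e(n)\le\sum_{j\le n}c_{n-j}a(j)R\big(\chi(j),\eta(t)\big).
\]
We integrate against $t^{n-1}c(t)^{-1}d\mu(t)$, sum over $n$ and apply \eqref{eig}. This proves the second inequality.

If the middle term vanishes, then all $e(n)$ vanish. By \eqref{breg}, $\chi(j)=\bar\chi(n)$ whenever $c_{n-j}>0$. Since $c_0>0$ and $c_k>0$ for some $k\ge1$, the sequence $\chi$ has period $k$. As $a$ is decreasing and not in $\ell^p(\N)$, the condition $a\chi\in\ell^p(\N)$ forces $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OPT}]
Since $|\ph|\le K_c|D_c\ph|$, Lemma~\ref{lemma:GS} with $f=|D_c\ph|$ gives \eqref{pH} and property (b).

For $0<\delta\le1$ we apply the lemma to $f_\delta(j):=a(j)j^{-\delta}$ and $\eta(t):=(1-t)^\delta$. Below, $C$ denotes constants which depend only on $p$ and $a$. The derivative of $z\mapsto R(1,e^z)$ is $p(p-1)e^{(p-1)z}(e^z-1)$, whence $R(1,e^z)\le p^2z^2\max\{1,e^{pz}\}$. With $x:=j(1-t)$ we obtain
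\[
R\big(j^{-\delta},(1-t)^\delta\big)=j^{-p\delta}R(1,x^\delta)\le p^2\delta^2j^{-p\delta}(\log x)^2(1+x)^p .
\]
We have $t^{n-1}\ge1/e$ for $t\ge1-1/n$, and $a(n)^{p-1}\le Cn^{-1/p'}$. Hence $\mu(\{1-t\le s\})\le Cs^{1/p'}$ for all $s>0$. We also have $t^{j-1}\le e^{1-x}$. Splitting the integral into the regions $2^{i-1}<x\le2^i$, we get
\begin{multline*}
\int t^{j-1}(\log x)^2(1+x)^pd\mu(t)\\
\le C\sum_{i\in\Z}e^{-2^{i-1}}(1+|i|)^2(1+2^i)^p\Big(\frac{2^i}j\Big)^{1/p'}\le Cj^{-1/p'}.
\end{multline*}
Consequently,
\begin{equation}\label{null}
0\le\|f_\delta\|_p^p-\sum_nw(n)K_cf_\delta(n)^p\le C\delta^2\sum_jj^{-1-p\delta}\le C\delta .
\end{equation}

If $\widetilde w\ge w$ is a $p$-Hardy weight, then \eqref{null} gives $(\widetilde w(n)-w(n))K_cf_\delta(n)^p\le C\delta$ for each $n$. Since $K_cf_\delta(n)\to K_ca(n)>0$ as $\delta\to0$, this proves (a).

The map $f\mapsto w^{1/p}K_cf$ is a contraction on $\ell^p(\N)$. As $\delta\to0$, we have $\|f_\delta\|_p\to\infty$, while $g_\delta:=f_\delta1_{\{j>N\}}$ stays within a bounded distance of $f_\delta$. So \eqref{null} implies $\|w^{1/p}K_cg_\delta\|_p/\|g_\delta\|_p\to1$. Since $K_cg_\delta$ vanishes on $\{1,\dots,N\}$, this proves (c).
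\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:WALK}]
By the binomial series, $c(z):=(1-Q(z))^{-\alpha}$ defines a kernel, and $(1-Q(z))^\alpha$ has summable coefficients. Thus $D_c=D^\alpha$ is bounded on $\ell^2(\N)$. By \eqref{WH}, the left-hand side of \eqref{alpha} equals $\kappa^\alpha\|D_c\ph\|_2^2$. The sequence
\[
a(n):=[z^{n-1}](1-z)^{-1/2}=\frac1\pi\int_0^1\frac{t^{n-1}\,dt}{\sqrt{t(1-t)}}\sim(\pi n)^{-1/2}
\]
is admissible for $p=2$, and Theorem~\ref{thm:OPT} gives the optimal weight $w_\alpha$.

Next we show that test functions in $C_c(\N)$ suffice. If $y\in\ell^2(\N)$ is orthogonal to the range of $D$, then $y(n)=\sum_kq_ky(n+k)$ for all $n$. If $y\ne0$, this fails at the last point where $|y|$ is maximal. So $D$ has dense range. The same is then true for $D^l$ with an integer $l>\alpha$, and for $D^\alpha$, because $D^l=D^\alpha D^{l-\alpha}$. Therefore, each $f\in\ell^2(\N)$ is a limit of functions $D_c\ph_i$ with $\ph_i\in C_c(\N)$. If $f$ vanishes on $\{1,\dots,N\}$, then by translation invariance the $\ph_i$ can be chosen to vanish there too. As $\ph_i\to K_cf$ pointwise, Fatou's lemma extends any Hardy inequality from the $\ph_i$ to $K_cf$. This gives (a) and (c) on $C_c(\N)$.

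For \eqref{asy} we use Karamata's theorems \cite[Ch.~1]{BGT}. Put $\gamma:=\alpha\beta$ and $L_n:=c(1-1/n)$. Then $L_n\sim(\Gamma(1+\beta)V(n))^\alpha$, and
\[
\int_0^1\frac{t^{n-3/2}(1-t)^{-1/2}}{c(t)}\,dt\sim\frac{\Gamma(\gamma+\frac12)}{\sqrt n\,L_n},\qquad\sum_{k\le xn}c_k\sim\frac{x^\gamma L_n}{\Gamma(1+\gamma)}\quad(x>0).
\]
By the second relation, for $0<\delta<1$,
\[
\frac{\sqrt n}{L_n}\sum_{\delta n<j\le n}c_{n-j}a(j)\longrightarrow\frac1{\sqrt\pi\,\Gamma(\gamma)}\int_0^{1-\delta}\frac{x^{\gamma-1}\,dx}{\sqrt{1-x}} .
\]
It remains to bound the terms with $j\le\delta n$. By the Markov property, the sum of $l$ consecutive terms of $v$ is at most $V(l)$. Moreover, $c$ is the convolution of $v$ with the coefficients of $(1-Q)^{1-\alpha}$. These are non-negative, and the first $n$ of them have sum $O(L_n/V(n))$. Since $\beta>1/2$, a dyadic decomposition gives, for large $n$,
\[
\sum_{j\le\delta n}c_{n-j}a(j)\le\frac{C L_n}{V(n)}\sum_{1\le2^i\le\delta n}2^{-i/2}V(2^i)\le C'\delta^{\beta-1/2}\frac{L_n}{\sqrt n},
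\]
with constants independent of $\delta$. Letting $\delta\to0$, we conclude that $K_ca(n)\sim L_n/(\sqrt n\,\Gamma(\gamma+\frac12))$, and \eqref{asy} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LEVY}]
Let $\mathcal E_1$ be the form of the first coordinate of $X$. We first show that
\begin{equation}\label{oneD}
\mathcal E_1(F)\ge\frac14\int_0^\infty\frac{F^2}{\mathcal V^2}\,dx
\end{equation}
for compactly supported Lipschitz functions $F\ge0$ on $\R$ which vanish on $(-\infty,0]$. For $\delta>0$, let $q$ be the law of the subordinator at an independent exponential time of mean $\delta$. Its Laplace transform is $1/(1+\delta\Phi)$. Set $f:=(F-q*F)/\delta$. Since $\operatorname{Re}\Phi(is)\ge0$, we have $|\Phi/(1+\delta\Phi)|^2\le\Psi_1$ on the imaginary axis, and so $\|f\|_2^2\le\mathcal E_1(F)$.

Let $W:=(\delta+\mathcal V)1_{(0,\infty)}$. Taking Laplace transforms, we see that $(W-q*W)/\delta=1$ almost everywhere on $(0,\infty)$. For $\lambda>0$ let $G:=F-\lambda W$ and $A:=\{G>0\}$. Then
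\[
\delta\int_A(f-\lambda)\,dx=\int_A(G-q*G)\,dx\ge\int_\R(G_+-q*G_+)\,dx=0 .
\]
The function $g:=F/W$ on $(0,\infty)$ is bounded with bounded support, and $A=\{g>\lambda\}$. Integration over $\lambda$ gives $\frac12\int g^2\le\int fg$, whence $\|g\|_2\le2\|f\|_2$. Letting $\delta\to0$ proves \eqref{oneD}.

For the reductions to \eqref{oneD} we use the formula
\begin{equation}\label{lim}
\mathcal E(u)=\lim_{t\to0}\frac1{2t}\,\EE\int|u(x+X_t)-u(x)|^2dx ,
\end{equation}
which follows from Plancherel's theorem and holds likewise for $\mathcal E_1$. In the half-space, let $F(s):=\|u(s,\cdot)\|_{L^2(\R^{d-1})}$, with $F:=|u|$ if $d=1$. By \eqref{lim} and the triangle inequality, $\mathcal E(u)\ge\mathcal E_1(F)$. This gives the first statement.

In $\R^3$, let $\bar u(x)$ be the quadratic mean of $u$ over the sphere of radius $|x|$. By \eqref{lim}, isotropy and the triangle inequality in $L^2(SO(3))$, we have $\mathcal E(u)\ge\mathcal E(\bar u)$. Let $F_o(s):=s\,\bar u(s,0,0)$ for $s\in\R$, and let $F$ be the positive part of this odd function. Since $\widehat{\bar u}(\xi)=4\pi|\xi|^{-1}\int_0^\infty F(s)\sin(s|\xi|)\,ds$, we get $\mathcal E(\bar u)=2\pi\mathcal E_1(F_o)$. Finally, $(x-y)^2\ge(x_+-y_+)^2+(x_--y_-)^2$ for real $x,y$, so \eqref{lim} gives $\mathcal E_1(F_o)\ge2\mathcal E_1(F)$. By \eqref{oneD},
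\[
\mathcal E(u)\ge4\pi\mathcal E_1(F)\ge\pi\int_0^\infty\frac{F^2}{\mathcal V^2}\,ds=\frac14\int_{\R^3}\frac{u(x)^2}{\mathcal V(|x|)^2}\,dx.\qedhere
\]
\end{proof}

\end{document}
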